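\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\nn}{\mathrm{nn}}

\title{Minimax Optimality of Wasserstein GANs:\\
a Short Proof by Local Polynomial Discriminators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
St\'ephanovitch, Aamari and Levrard proved that one Wasserstein GAN, built from
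explicit neural networks, estimates the image of the uniform measure under a
$(\beta+1)$-smooth embedding of the $d$-torus at the rate
$n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-\frac12}$, up to logarithms, in all
the $\gamma$-H\"older Integral Probability Metrics (IPMs) with
$1\le\gamma\le\beta+1$. We give a short and complete proof of this theorem. Its
hard part is an interpolation inequality between IPMs for measures carried by
two different manifolds. We prove it one small cell at a time, using Taylor's
formula and one explicit polynomial test function. No map between the manifolds
and no extension theorem is needed, and the inequality comes out with no
logarithmic loss.
\end{abstract}

\section{Introduction}

Suppose that we observe independent draws $X_1,\dots,X_n$ from an unknown law
$\mu$ on $\R^p$ and wish to produce new ones. A Generative Adversarial Network
(GAN) \cite{GAN,WGAN} looks for a map $g$ in a class $\G$ of generators such that
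no function in a class $\D$ of discriminators can tell the data from the points
$g(U_i)$, where the $U_i$ are independent latent variables. That is, it solves
\begin{equation}\label{eq:gan}
 \min_{g\in\G}\ \sup_{D\in\D}\ \frac1n\sum_{i=1}^n\bigl(D(X_i)-D(g(U_i))\bigr).
\end{equation}

For a $\beta$-smooth density on an unknown $(\beta+1)$-smooth submanifold of
dimension $d$, the minimax rate in the H\"older IPM of order $\gamma\ge1$ is
\[
 \epsilon_n(\gamma):=n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-\frac12}
\]
up to logarithms \cite{TY}; see \cite{Divol} for the Wasserstein loss. The main
theorem of St\'ephanovitch, Aamari and Levrard \cite[Theorem~5.8]{SAL} says that,
when the manifold is parametrized by a torus, a single estimator of the form
\eqref{eq:gan} reaches this rate for all $\gamma\in[1,\beta+1]$ at once.

Most of their proof is devoted to bounding an IPM of low order by a power of an
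IPM of high order. For smooth densities on $\R^p$ this is classical
interpolation. Here the two measures are in general mutually singular, and their
difference has no positive smoothness. The proofs we know of \cite{SAL,S24} deal
with this by constructing a smooth projection from one manifold onto the other.
We work instead in cells of a small size $h$. In such a cell each measure is, up
to a Taylor remainder, a polynomial density on a polynomial graph. Comparing two
of these is a finite dimensional problem.

\subsection*{Main contributions}
We reprove the main theorem of \cite{SAL}, for its estimator and without using
any of its lemmas (Theorem~\ref{thm:main}). Three observations shorten the proof.
\begin{itemize}
\item (Lemma~\ref{lem:local}, Theorem~\ref{thm:interp}) One polynomial
discriminator detects both the gap between two graphs and the gap between their
densities. Summing over cells gives the interpolation inequality.
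\item (Lemma~\ref{lem:regular}) The grid test that \cite{SAL} imposes on the
generators already makes all of them embeddings. No preliminary consistency
result is needed.
\item (Lemma~\ref{lem:network}) The networks need to approximate wavelets only
in the supremum norm. Their derivatives and wavelet coefficients play no role.
\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:overview} presents the model, the results and the earlier
proofs. Section~\ref{sec:tools} defines the estimator and bounds its bias and
variance. Section~\ref{sec:manifold} proves the interpolation inequality and then
the main theorem. The two appendices prove the auxiliary lemmas.

\section{Main results and relation to earlier work}\label{sec:overview}

\subsection{Notation}
Fix integers $1\le d<p$ and reals $\beta\ge1$, $K>1$. We use $|\cdot|$ for
Euclidean and operator norms, and $|u-v|$ for the distance on $\T^d=\R^d/\Z^d$.
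Functions on $\T^d$ are also viewed as periodic functions on $\R^d$.

For $t\ge0$, the H\"older norm $\|f\|_t$ is the sum of the supremum norms of the
partial derivatives of order at most $\lfloor t\rfloor$ and, if $t$ is not an
integer, of the $(t-\lfloor t\rfloor)$-H\"older seminorms of those of top order.
For vector valued maps we take the maximum over components. The norm used in
\cite{SAL} lies between $\|\cdot\|_t$ and $3\|\cdot\|_t$.

We write $\mu(f)=\int f\,d\mu$, and $\mu_g$ for the law of $g(U)$ with $U$
uniform on $[0,1)^d$. The IPMs are
\[
 d_\gamma(\mu,\nu)=\sup_{\|f\|_\gamma\le1}(\mu-\nu)(f),\qquad
 d_\D(\mu,\nu)=\sup_{D\in\D}(\mu-\nu)(D).
\]
Positive constants $c,C$ may change at each occurrence. Unless stated otherwise,
they depend only on $p,d,\beta,K$ and the fixed design choices of
Section~\ref{sec:classes}. The same holds for the threshold $n_0$, and we always
assume $n\ge n_0$. Since $d_\gamma\le2$, this costs nothing in the risk bounds.

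\subsection{The model and the two theorems}
We work in the manifold model of \cite{SAL}. Recall that a closed set has reach
at least $r$ if every point at distance less than $r$ from it has a unique
nearest point in it.

\begin{model}\label{model}
We have $\mu=\mu_{g^\star}$ for an injective map $g^\star:\T^d\to\R^p$ such that
$\|g^\star\|_{\beta+1}\le K$, the singular values of $\nabla g^\star$ are
everywhere at least $1/K$, and $g^\star(\T^d)$ has reach at least $1/K$.
\end{model}

\noindent\textbf{Theorem~\ref{thm:main}.}
Over Model~\ref{model}, the GAN estimator $\hat\mu$ of Section~\ref{sec:classes},
which does not depend on $\gamma$, satisfies
\[
 \E\,d_\gamma(\hat\mu,\mu)\le C(\log n)^{4\beta}\epsilon_n(\gamma)
 \qquad\text{for all }\gamma\in[1,\beta+1].
\]

\noindent\textbf{Theorem~\ref{thm:interp}} (special case).
Let $\eta\ge1$. Any two measures $\mu_0,\mu_1$ of Model~\ref{model} satisfy
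\[
 d_\gamma(\mu_0,\mu_1)\le C_\eta\,
 d_\eta(\mu_0,\mu_1)^{\frac{\beta+\gamma}{\beta+\eta}}
 \qquad\text{for all }\gamma\in[1,\eta].
\]

\subsection{Comparison with earlier proofs}

\subsubsection*{Interpolation on manifolds}
\begin{itemize}
\item In \cite[Theorem~5.1]{SAL}, the inequality is proved for $\eta=\beta+1$ and
nearby measures, with a logarithmic loss. The authors bound the Hausdorff
distance between the supports, smooth one of them, and construct a
$C^{\beta+1}$ projection that restricts to a diffeomorphism between them. This
splits the IPM in two. The displacement part is treated by regularizing a
singular unit vector field with wavelets and applying the Whitney--Fefferman
extension theorem. The density part is treated with the coarea formula.
\item In \cite{S24}, the inequality is extended to all closed submanifolds and
all $\eta$, still with a logarithmic loss. The proof keeps the projection and
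the splitting, and adds Caffarelli's regularity theory for optimal transport.
\item In \cite{S25}, the inequality of \cite{S24} is invoked to analyze a
generative estimator with several charts.
\end{itemize}
Our proof of the inequality has none of these steps. It uses the inverse function
theorem, Taylor's formula and the equivalence of norms on polynomials of bounded
degree.

\subsubsection*{Borrowed ideas}
The estimator and the plan of interpolating from one smooth IPM are those of
\cite{SAL}. So are three ideas in the statistical part: letting the smoothness of
the discriminator reduce the bias of the generator (Lemma~3.5 there), counting
only the wavelets that meet the range of a generator (Lemma~5.5), and feeding the
interpolation inequality back into the error of the discriminator (Lemma~5.6).

Mollifying a test function and chaining are classical; see \cite{Hormander,GN}.
Local polynomial descriptions of manifolds are used for estimation in \cite{AL},
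and local moments control a Wasserstein distance on the line in \cite{HJW}.
Testing a polynomial against itself times a bump is the bubble function argument
of finite element analysis \cite{Verfurth}. Our discriminator \eqref{eq:test}
adapts it to a pair of measures with different supports.

\section{Preliminary tools}\label{sec:tools}

\subsection{Wavelets, networks and the estimator}\label{sec:classes}

\subsubsection*{Wavelets}
Let $\psi_0=\phi$ and $\psi_1$ be compactly supported Daubechies scaling and
wavelet functions of class $C^{\lfloor\beta\rfloor+3}$. For $\lambda=(j,l,w)$
with $j\ge0$, $l\in\{0,1\}^p$ and $w\in\Z^p$, set $|\lambda|=j$ and
\[
 \Psi_\lambda(x)=\prod_{i=1}^p\psi_{l_i}(2^jx_i-w_i),
\]
where $l=0$ is allowed only for $j=0$. These functions form an orthogonal basis
of $L^2(\R^p)$. Periodizing their $d$-dimensional analogues, with
$w\in\{0,\dots,2^j-1\}^d$, gives an orthogonal basis
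$(\Psi^{\rm per}_\lambda)$ of $L^2(\T^d)$. In both cases $S_jf$ is the expansion
of $f$ through level $j$.

Let $0<t\le\beta+1$. We use the standard fact \cite[Section~4.3]{GN} that if
$\|f\|_t\le1$, then $S_jf\to f$ uniformly and the coefficients of $f$ are bounded
by $C2^{-t|\lambda|}$. Also, by scaling and bounded overlap, a sum of level $j$
wavelets with coefficients in $[-1,1]$ has $\|\cdot\|_{t'}$ norm at most
$C2^{jt'}$ for $0\le t'\le\beta+1$. Summing over levels, every series $f$ with
coefficients $O(2^{-t|\lambda|})$ satisfies
\begin{equation}\label{eq:wav}
 \|S_jf\|_t\le C(j+1),\qquad \|S_jf\|_{t'}\le C,\qquad
 \|f-S_jf\|_{t'}\le C2^{-j(t-t')}\qquad(0\le t'<t).
\end{equation}
We need only finitely many pairs $(t,t')$, all determined by $\beta$ and $d$.

\subsubsection*{The two classes}
Set
\[
 \alpha=1\vee\bigl((\beta+1)\wedge\tfrac d2\bigr),\qquad
 \delta=n^{-\frac1{2\beta+d}},\qquad
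 \tilde\delta=n^{-\frac1{2\alpha-2+d}},
\]
so that $1/n\le\tilde\delta\le\delta$. With $J=\lfloor\log_2\delta^{-1}\rfloor$
and $\tilde J=\lfloor\log_2\tilde\delta^{-1}\rfloor$, define
\begin{align*}
 \G_0&=\Bigl\{\sum_{|\lambda|\le J}b_\lambda\Psi^{\rm per}_\lambda\ :\
 b_\lambda\in\R^p,\ |b_\lambda|_\infty\le A2^{-(\beta+1)|\lambda|}\Bigr\},\\
 \D&=\Bigl\{\sum_{|\lambda|\le\tilde J,\ |w|_\infty\le W2^{|\lambda|}}
 b_\lambda\Psi_\lambda\ :\ b_\lambda\in\R,\
 |b_\lambda|\le A'2^{-\alpha|\lambda|}\Bigr\}.
\end{align*}
Here $A'>0$ is any constant, and $A$ is large enough that $S_Jg^\star\in\G_0$
throughout the model. By \eqref{eq:wav}, we can fix a constant $L\ge K$ bounding
$|g|$ and $|\nabla g|$ for all $g$ in $\G_0$ or in the model. The constant $W$ is
large enough that the range of $w$ includes every wavelet whose support meets
the closed ball $\bar B(0,L)$. By \eqref{eq:wav} again, for $g\in\G_0$ and
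$D\in\D$,
\begin{equation}\label{eq:norms}
 \|g\|_{3/2}\le C,\qquad \|g\|_{\beta+1}+\|D\|_\alpha\le C\log n.
\end{equation}

\subsubsection*{Their implementation by networks}
Let $\phi^\nn$ be a tanh or ReQU network with
$\sup_\R|\phi^\nn-\phi|\le C/n$. One with $O(n)$ units is obtained by
approximating $\phi$ by a step function of mesh $1/n$ and replacing each jump by
a steep sigmoid, which takes one tanh unit or three ReQU units. The networks of
\cite{SAL}, which also approximate the derivatives of $\phi$, are admissible too.

Each univariate factor of $\Psi_\lambda$, or of $\Psi_\lambda^{\rm per}$ on
$[0,1)^d$, is a linear combination of $O(1)$ dilated translates of $\phi$ with
bounded coefficients. Replacing $\phi$ by $\phi^\nn$ turns $g\in\G_0$ and
$D\in\D$ into networks $g^\nn$ and $D^\nn$, whose trainable weights are the
$b_\lambda$. Products are computed exactly by ReQU units. Tanh networks of fixed
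size compute them to any accuracy on bounded sets \cite{DLM}; we take the
accuracy high enough to add at most $1/n$ to the total error.

\begin{lemma}\label{lem:network}
For $g\in\G_0$ and $D\in\D$, we have $|g^\nn-g|\le n^{-1/2}$ on $[0,1)^d$ and
$|D^\nn-D|\le n^{-1/2}$ on $\R^p$.
\end{lemma}
See Appendix~\ref{app:network} for the proof.

\subsubsection*{The estimator}
Let $\chi_0\le\chi\le C(\log n)^2$, where $\chi_0\ge1$ is a large enough
constant, and put $a=1/(4\chi^2)$. Let $Z$ be the grid of mesh
$a/(8\sqrt d\,L^2)$ in $[0,1)^d$. The class $\G$ consists of the $g\in\G_0$ that
pass the test
\begin{equation}\label{eq:grid}
 |g^\nn(z)-g^\nn(z')|>\frac a{2L}\qquad
 \text{for all }z,z'\in Z\text{ with }|z-z'|\ge a.
\end{equation}
This is the $\chi$-numerical regularity condition of \cite{SAL}. For independent
uniform variables $U_i$ on $[0,1)^d$, put
\[
 \mathcal L_n(g)=\sup_{D\in\D}\frac1n\sum_{i=1}^n
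 \bigl(D^\nn(X_i)-D^\nn(g^\nn(U_i))\bigr).
\]
Let $\hat g\in\G$ be any measurable choice with
$\mathcal L_n(\hat g)\le\inf_\G\mathcal L_n+n^{-1/2}$. The estimator is
$\hat\mu=\mu_{\hat g^\nn}$.

\begin{remark}
These are the classes of \cite[Section~5.2]{SAL}, where $\alpha$ is written
$\tilde\beta+1$, and $\chi$ is a large constant if $\beta>1$ and of order
$(\log n)^2$ if $\beta=1$. We have fixed two conventions. First, \cite{SAL} uses
the letter $K$ also for the Lipschitz bound $L$ and the window size $W$. We name
them separately because the constraints on the coefficients only bound them by a
multiple of $K$. Second, for $d=1$ the exponent defining $\tilde\delta$ in
\cite{SAL} has a zero denominator. Our requirement $\alpha\ge1$ covers this case
and changes nothing for $d\ge2$.
\end{remark}

\subsection{Bias and variance}
Both error terms are of order $\epsilon_n(\alpha)=\delta^{\beta+\alpha}\vee
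n^{-1/2}$, up to logarithms. Neither bound uses the geometry of the model.

\begin{lemma}\label{lem:bias}
We have $d_\alpha(\mu_{S_Jg^\star},\mu)\le C\delta^{\beta+\alpha}$.
\end{lemma}

\begin{lemma}\label{lem:variance}
Let $P$ be the uniform law on $\T^d$ and $P_n$ the empirical measure of $n$
independent draws from it. Then
\[
 \E\sup_{g\in\G_0\cup\{g^\star\},\ D\in\D}|(P_n-P)(D\circ g)|
 \le C(\log n)^{5/2}\epsilon_n(\alpha).
\]
\end{lemma}
The proofs are in Appendices~\ref{app:bias} and~\ref{app:variance}.

\section{The manifold case}\label{sec:manifold}

\subsection{Interpolation by local polynomial discriminators}
The norms $\|g\|_{\beta+1}$ of the generators may grow like $\log n$. To keep
track of this, we ask for regularity only below a given scale $s$.

\begin{definition}
Let $\Lambda\ge1$ and $0<s\le1/4$. A map $g:\T^d\to\R^p$ is
$(\Lambda,s)$-regular if
\begin{equation}\label{eq:regular}
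 \|(\nabla g)(s\,\cdot)\|_\beta\le\Lambda\qquad\text{and}\qquad
 |g(u)-g(v)|\ge\frac{|u-v|\wedge s}{\Lambda}\quad\text{for all }u,v\in\T^d.
\end{equation}
\end{definition}

In this subsection we fix $\eta\ge1$ and two $(\Lambda,s)$-regular maps
$g_0,g_1$, and write $\mu_i=\mu_{g_i}$. Constants depend only on
$p,d,\beta,\Lambda$ and $\eta$.

\begin{theorem}\label{thm:interp}
For all $\gamma\in[1,\eta]$ and $h\in(0,1]$,
\begin{equation}\label{eq:interp}
 d_\gamma(\mu_0,\mu_1)\le Ch^\gamma
 \bigl(h^{-\eta}d_\eta(\mu_0,\mu_1)+(h/s)^\beta\bigr).
\end{equation}
Consequently $d_\gamma(\mu_0,\mu_1)\le
Cs^{-\beta}d_\eta(\mu_0,\mu_1)^{\frac{\beta+\gamma}{\beta+\eta}}$.
\end{theorem}

The proof starts with the usual mollification of a test function.

\begin{lemma}\label{lem:smooth}
Let $1\le\gamma\le\eta$, $0<h\le1$ and $\|f\|_\gamma\le1$. Then $f=f^h+r$ with
\[
 \|f^h\|_\eta\le Ch^{\gamma-\eta},\qquad \|r\|_0+h\|\nabla r\|_0\le Ch^\gamma.
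\]
\end{lemma}
A proof is recalled in Appendix~\ref{app:smooth}. To deal with the remainder $r$,
we magnify the measures around a point $z\in\R^p$:
\[
 \nu_i^z(f)=h^{-d}\int f\Bigl(\frac{x-z}h\Bigr)\,d\mu_i(x).
\]
Any two $d$-planes are graphs of slope at most one over a plane that bisects
them. Hence two manifolds passing near $z$ are locally graphs over the same
plane, whatever the angle between them. Taylor's formula then gives the next
lemma, where $B$ is the unit ball of $\R^d$.

\begin{lemma}\label{lem:chart}
There are constants $c,C$ and $R\ge1$ with the following property. Suppose that
$h\le cs$ and that $\nu_0^z,\nu_1^z$ both give positive mass to $B(0,2)$. Then
there are orthonormal coordinates $(x,y)\in\R^d\times\R^{p-d}$ and polynomials
$F_i:\R^d\to\R^{p-d}$, $\rho_i:\R^d\to\R$ of degree at most $\beta+1$, with
$|F_i|\le R$ and $c\le\rho_i\le C$ on $B$, such that
\[
 \Bigl|\nu_i^z(f)-\int_Bf(x,F_i(x))\rho_i(x)\,dx\Bigr|\le C\|f\|_1(h/s)^\beta
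 \qquad(i=0,1)
\]
for every $C^1$ function $f$ vanishing outside $B\times B(0,2R)$.
\end{lemma}
The details are in Appendix~\ref{app:chart}. We come to the main step: within one
cell, a smooth function discriminates as well as any $C^1$ function does.

\begin{lemma}\label{lem:local}
Let $h\le cs$ and $z\in\R^p$. Let $f$ vanish outside $B(0,1)$, with
$\|f\|_1\le1$. There is a smooth function $\varphi$ supported in $B(0,C)$, with
$\|\varphi\|_{\lceil\eta\rceil}\le C$, such that
\[
 (\nu_1^z-\nu_0^z)(f-\varphi)\le C(h/s)^\beta.
\]
\end{lemma}

\begin{proof}
If $\nu_0^z(B(0,2))=0$, take a fixed smooth $\varphi$ with
$\mathbf 1_{B(0,1)}\le\varphi\le\mathbf 1_{B(0,2)}$. The left side is then
$\nu_1^z(f-\varphi)\le0$. If $\nu_1^z(B(0,2))=0$, take the opposite function.

Otherwise Lemma~\ref{lem:chart} applies. Let
\[
 \sigma(q)=\int_B\bigl[q(x,F_1(x))\rho_1(x)-q(x,F_0(x))\rho_0(x)\bigr]\,dx
\]
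be the difference of the two polynomial measures. Fix a nonzero $\zeta\ge0$ in
$C_c^\infty(B)$, and $\theta\in C_c^\infty(B(0,2R))$ with $\theta(y)=1$ for
$|y|\le R$. Define $\kappa\ge0$ by
\[
 \kappa^2=\int_B\zeta\,\bigl[(\rho_1-\rho_0)^2+\rho_1|F_1-F_0|^2\bigr]\,dx.
\]
All norms on polynomials of degree at most $\beta+1$ are equivalent, and
$\rho_1\ge c$. So the coefficients of $\rho_1-\rho_0$ and $F_1-F_0$ are
$O(\kappa)$. As $\|f\|_1\le1$, it follows that $\sigma(f)\le C_1\kappa$ for a
constant $C_1$. If $\kappa=0$, take $\varphi=0$. If not, take
\begin{equation}\label{eq:test}
 \varphi(x,y)=\frac{C_1}\kappa\,\zeta(x)\theta(y)
 \Bigl[\rho_1(x)-\rho_0(x)+\bigl\langle F_1(x)-F_0(x),\,y-F_0(x)\bigr\rangle\Bigr].
\end{equation}
The polynomial in brackets has coefficients $O(\kappa)$, so
$\|\varphi\|_{\lceil\eta\rceil}\le C$. The inner product vanishes on the graph of
$F_0$ and equals $|F_1-F_0|^2$ on the graph of $F_1$. Therefore
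\[
 \sigma(\varphi)=\frac{C_1}\kappa\int_B\zeta\,
 \bigl[(\rho_1-\rho_0)^2+\rho_1|F_1-F_0|^2\bigr]\,dx=C_1\kappa.
\]
In both cases $\sigma(f-\varphi)\le0$, and we conclude by applying
Lemma~\ref{lem:chart} to $f-\varphi$.
\end{proof}

It remains to add up the cells.

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
Write $d_\eta=d_\eta(\mu_0,\mu_1)$. Let $\|f\|_\gamma\le1$ and split $f=f^h+r$ by
Lemma~\ref{lem:smooth}. Then $(\mu_1-\mu_0)(f^h)\le Ch^{\gamma-\eta}d_\eta$. If
$h>cs$, the bound $|r|\le Ch^\gamma$ already gives \eqref{eq:interp}. Assume now
that $h\le cs$.

Fix $\xi\in C_c^\infty(B(0,1))$ whose translates by $p^{-1/2}\Z^p$ sum to one.
Let $\Gamma$ be the set of points of $hp^{-1/2}\Z^p$ within distance $h$ of
$g_0(\T^d)\cup g_1(\T^d)$. The maps $g_i$ are $C$-Lipschitz, so $\Gamma$ has at
most $Ch^{-d}$ points. For a suitable constant $C_0$, the functions
\[
 f_z=\frac{\xi\cdot r(z+h\,\cdot)}{C_0h^\gamma},\qquad z\in\Gamma,
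\]
satisfy $\|f_z\|_1\le1$. Let $\varphi_z$ be given by Lemma~\ref{lem:local}, and
set $\Phi(x)=\sum_{z\in\Gamma}\varphi_z((x-z)/h)$. The supports of the terms have
bounded overlap, so $\|\Phi(h\,\cdot)\|_{\lceil\eta\rceil}\le C$ and hence
$\|\Phi\|_\eta\le Ch^{-\eta}$. Thus
\begin{align*}
 (\mu_1-\mu_0)(r)&=C_0h^{\gamma+d}\sum_{z\in\Gamma}(\nu_1^z-\nu_0^z)(f_z)\\
 &\le C_0h^\gamma(\mu_1-\mu_0)(\Phi)+Ch^\gamma(h/s)^\beta
 \le Ch^\gamma\bigl(h^{-\eta}d_\eta+(h/s)^\beta\bigr).
\end{align*}
This proves \eqref{eq:interp}. For the last claim take
$h=(d_\eta/2)^{1/(\beta+\eta)}\le1$, or let $h\to0$ if $d_\eta=0$.
\end{proof}

\subsection{Optimal rates for the GAN estimator}
We return to Model~\ref{model}. Theorem~\ref{thm:interp} applies to every
generator, whether or not it fits the data.

\begin{lemma}\label{lem:regular}
There is a constant $\Lambda$ such that:
\begin{itemize}
\item[(i)] $g^\star$ is $(\Lambda,s)$-regular for every $s\le1/4$, and
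$S_Jg^\star\in\G$;
\item[(ii)] every $g\in\G$ is $(\Lambda,s)$-regular for $s=a\wedge(\log n)^{-1}$.
\end{itemize}
\end{lemma}
The proof is in Appendix~\ref{app:regular}. The reason for (ii) is that a
generator is almost affine at scale $a$, so separating points at that scale
bounds its differential from below.

\begin{theorem}\label{thm:main}
For every $\mu$ in Model~\ref{model}, the estimator of Section~\ref{sec:classes}
satisfies
\[
 \E\Bigl[\ \sup_{1\le\gamma\le\beta+1}
 \frac{d_\gamma(\hat\mu,\mu)}{n^{-\frac{\beta+\gamma}{2\beta+d}}\vee n^{-\frac12}}
 \Bigr]\le C(\log n)^{4\beta}.
\]
If $\beta+1\ge d/2$, the supremum may be taken over all $\gamma\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:network}, $d_\gamma(\hat\mu,\mu_{\hat g})\le Cn^{-1/2}$ for all
$\gamma\ge1$. It is therefore enough to bound
$d_\gamma:=d_\gamma(\mu_{\hat g},\mu)$. Write also
$d_\D:=d_\D(\mu_{\hat g},\mu)$.

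\emph{Step 1: the training loss.}
Let $\Xi=\sup_{g\in\G}|\mathcal L_n(g)-d_\D(\mu_g,\mu)|$. By
Lemma~\ref{lem:network} and \eqref{eq:norms}, replacing $g^\nn,D^\nn$ by $g,D$
changes $\mathcal L_n$ by at most $Cn^{-1/2}\log n$. Write $X_i=g^\star(Y_i)$ with
$Y_i$ independent and uniform. Lemma~\ref{lem:variance}, applied to the $Y_i$ and
to the $U_i$, gives $\E\,\Xi\le C(\log n)^{5/2}\epsilon_n(\alpha)$. Since
$S_Jg^\star\in\G$, the definition of $\hat g$ gives
$d_\D\le d_\D(\mu_{S_Jg^\star},\mu)+2\Xi+n^{-1/2}$. By \eqref{eq:norms} and
Lemma~\ref{lem:bias}, the first term is at most $C\delta^{\beta+\alpha}\log n$.
Hence
\begin{equation}\label{eq:loss}
 \E\,d_\D\le C(\log n)^{5/2}\epsilon_n(\alpha).
\end{equation}

\emph{Step 2: the metric $d_\alpha$.}
Let $s=a\wedge(\log n)^{-1}$. We claim that
\begin{equation}\label{eq:alpha}
 d_\alpha\le Cd_\D+Cs^{-\beta}\epsilon_n(\alpha).
\end{equation}
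Let $\|f\|_\alpha\le1$. On $\bar B(0,L)$, which carries both measures, the
function $cS_{\tilde J}f$ agrees with an element of $\D$. So $S_{\tilde J}f$
contributes at most $Cd_\D$, and it remains to treat $f-S_{\tilde J}f$.

If $d\le2$, then $\alpha=1$ and
$\|f-S_{\tilde J}f\|_0\le C\tilde\delta\le Cn^{-1/2}$, which gives
\eqref{eq:alpha}. If $d\ge3$, then $\alpha>1$ and
$\|f-S_{\tilde J}f\|_1\le C\delta^{\alpha-1}$ by \eqref{eq:wav}.
Lemma~\ref{lem:regular} allows us to use \eqref{eq:interp} with $\gamma=1$ and
$\eta=\alpha$, so
\[
 d_\alpha\le Cd_\D+C\delta^{\alpha-1}d_1
 \le Cd_\D+C(\delta/h)^{\alpha-1}d_\alpha
 +Cs^{-\beta}\delta^{\alpha-1}h^{\beta+1}.
\]
Take for $h$ a constant multiple of $\delta$, large enough that the middle term
is at most $d_\alpha/2$. This gives \eqref{eq:alpha}.

\emph{Step 3: the other metrics.}
If $1\le\gamma<\alpha$, then $\alpha\le d/2$, so
$\epsilon_n(\alpha)=\delta^{\beta+\alpha}$ and
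$\epsilon_n(\gamma)=\delta^{\beta+\gamma}$. Now \eqref{eq:interp} with $h=\delta$
and $\eta=\alpha$, followed by \eqref{eq:alpha}, gives
\begin{equation}\label{eq:final}
 \frac{d_\gamma}{\epsilon_n(\gamma)}\le
 C\Bigl(\frac{d_\D}{\epsilon_n(\alpha)}+s^{-\beta}\Bigr).
\end{equation}
For $\gamma=\alpha$ this is \eqref{eq:alpha}. Values $\gamma>\alpha$ occur in the
statement only if $\alpha\ge d/2$. Then
$\epsilon_n(\gamma)=\epsilon_n(\alpha)=n^{-1/2}$ and $d_\gamma\le Cd_\alpha$, so
\eqref{eq:final} holds again. Its right side does not depend on $\gamma$. We
conclude by \eqref{eq:loss} and $s^{-1}\le C(\log n)^4$.
\end{proof}

\section*{Discussion}
The exponent $(\beta+\gamma)/(\beta+\eta)$ has a local explanation. After
magnification by $1/h$, a $(\beta+1)$-smooth graph and a $\beta$-smooth density
are both polynomial up to the same error $h^\beta$. On polynomial measures,
smooth discriminators are as good as Lipschitz ones.

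The torus enters Theorem~\ref{thm:interp} only through Lemma~\ref{lem:chart} and
the bound $Ch^{-d}$ on the number of cells. Any two probability measures with
these two properties satisfy the same inequality. As in \cite{SAL}, the networks
are explicit and of size polynomial in $n$, and the guarantee concerns minimizers
of the empirical loss. It says nothing about how a training algorithm finds them.

\appendix

\section{Proofs of the tools of Section~\ref{sec:tools}}

\subsection{Proof of Lemma~\ref{lem:network}}\label{app:network}
Fix a point, a level $j\le\tilde J$ and a type $l$. In each coordinate there are
at most $C2^j$ translations. The absolute values of the corresponding exact
factors sum to at most $C$, by compact support. Their errors sum to at most
$C2^j/n\le C$. The index $w$ ranges over a product set, so replacing the factors
one at a time gives
\[
 \sum_w|\Psi^\nn_{(j,l,w)}-\Psi_{(j,l,w)}|\le C2^j/n,
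\]
and likewise on the torus. In both classes the level $j$ coefficients are at most
$C2^{-j}$. The total error is thus at most $C(\log n)/n\le n^{-1/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:bias}}\label{app:bias}
Let $v=g^\star-S_Jg^\star$. By \eqref{eq:wav}, $|v|\le C\delta^{\beta+1}$, which
settles the case $\alpha=1$. Let $\alpha>1$ and $\|f\|_\alpha\le1$. The map
$q=(\nabla f)\circ g^\star$ satisfies $\|q\|_{\alpha-1}\le C$, and
\[
 f\circ g^\star-f\circ S_Jg^\star=\langle q,v\rangle+O(|v|^{\alpha\wedge2}).
\]
The remainder is $O(\delta^{\beta+\alpha})$, because
$(\beta+1)(\alpha\wedge2)\ge\beta+\alpha$ for $1\le\alpha\le\beta+1$. Since $v$
is orthogonal to the wavelets of level at most $J$, \eqref{eq:wav} gives
\[
 \Bigl|\int_{\T^d}\langle q,v\rangle\Bigr|
 =\Bigl|\int_{\T^d}\langle q-S_Jq,v\rangle\Bigr|
 \le C\delta^{\alpha-1}\delta^{\beta+1}.
\]
This proves the lemma. \qed

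\subsection{Proof of Lemma~\ref{lem:variance}}\label{app:variance}
For $g\in\G_0$ and $D\in\D$, let $Q_j=(S_jD)\circ(S_jg)$ and $Q_{-1}=0$. Since
$J\le\tilde J$, we have $D\circ g=\sum_{j=0}^{\tilde J}(Q_j-Q_{j-1})$. The
functions $S_jD$ are $(C\log n)$-Lipschitz and $\alpha\le\beta+1$, so
\[
 \|Q_j-Q_{j-1}\|_0\le C2^{-j\alpha}\log n.
\]

Round the $O(2^{jd})$ coefficients of $S_jg$ toward zero to multiples of
$n^{-2}$. The resulting map lies in $\G_0$, so it is $L$-Lipschitz. Its range is
covered by $C2^{kd}$ balls of radius $2^{-k}$, and therefore meets the supports of
at most $C2^{kd}$ wavelets of level $k$. Only $O(2^{jd})$ coefficients of $S_jD$
matter on this range, and we round them in the same way. The two roundings change
$Q_j$ by at most $C/n$. Hence the set of all $Q_j$ has a $(C/n)$-net in the
supremum norm with at most $\exp(C2^{jd}\log n)$ elements. The same is then true
of the set of increments $Q_j-Q_{j-1}$. After doubling the radius, we may take
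this net inside the set of increments.

For $N$ functions bounded by $M$, Hoeffding's lemma gives the maximal inequality
$\E\max_k|(P_n-P)f_k|\le M\sqrt{2\log(2N)/n}$. Applying it at each level yields
\[
 \E\sup_{g\in\G_0,\,D\in\D}|(P_n-P)(D\circ g)|
 \le\frac{C(\log n)^{3/2}}{\sqrt n}\sum_{j=0}^{\tilde J}2^{j(d/2-\alpha)}
 +\frac{C\log n}n.
\]
If $\alpha\ge d/2$, the sum is $O(\log n)$. Otherwise $\alpha=\beta+1$ and
$\tilde\delta=\delta$. The sum is then $O(\delta^{\alpha-d/2})$, and
$n^{-1/2}\delta^{\alpha-d/2}=\delta^{\beta+\alpha}$. For the single map $g^\star$,
use the same argument with $Q_j=(S_jD)\circ g^\star$, rounding only $S_jD$. \qed

\section{Proofs of the lemmas of Section~\ref{sec:manifold}}

\subsection{Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Let $m=\lfloor\eta\rfloor$. Fix $k\in C_c^\infty(B(0,1))$ with integral one and
vanishing moments of orders $1,\dots,m$, and let $f^h=f*h^{-p}k(\cdot/h)$. The
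Taylor polynomial $T$ of $f$ at $x$ of degree $\lfloor\gamma\rfloor$ is fixed by
this convolution, and $|f-T|\le Ch^\gamma$ on $B(x,h)$. Differentiating the
kernel gives
\[
 |\nabla^if^h(x)-\nabla^iT(x)|\le Ch^{\gamma-i},\qquad 0\le i\le m+1.
\]
The cases $i=0,1$ give the bound on $r=f-f^h$. We also get $|\nabla^if^h|\le C$
for $i\le\gamma$, and $|\nabla^if^h|\le Ch^{\gamma-i}$ for $\gamma<i\le m+1$.

Finally, consider an increment of $\nabla^mf^h$ over a distance $t$. For $t\le h$
it is at most $Ch^{\gamma-m-1}t$. For $t>h$ it is at most $Ch^{\gamma-m}$ if
$\gamma\le m$, and at most $Ct^{\gamma-m}$ if $\gamma>m$. Each of these bounds is
at most $Ch^{\gamma-\eta}t^{\eta-m}$. \qed

\subsection{Proof of Lemma~\ref{lem:chart}}\label{app:chart}
Translate so that $z=0$, and put $\tau=h/s\le c$. Choose $u_i$ with
$|g_i(u_i)|<2h$ and set $G_i(v)=g_i(u_i+sv)/s$. By \eqref{eq:regular},
\[
 |G_i(0)|<2\tau,\qquad\|\nabla G_i\|_\beta\le\Lambda,\qquad
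 |\nabla G_i(0)e|\ge|e|/\Lambda\quad(e\in\R^d).
\]

\emph{A common plane.}
By the singular value decomposition, the ranges of $\nabla G_0(0)$ and
$\nabla G_1(0)$ have orthonormal bases $(e_k)$ and $(e'_k)$ such that the matrix
$(\langle e_k,e'_l\rangle)$ is diagonal and nonnegative. These are the principal
vectors of the two planes \cite{BG}. The vectors $(e_k+e_k')/2$ are orthogonal
and have length at least $1/\sqrt2$. Take their span as the $x$-plane, and let
$\pi$ be the orthogonal projection onto it. Since
$\pi e_k=\pi e_k'=(e_k+e_k')/2$, both matrices $\pi\nabla G_i(0)$ have inverses
of norm at most $\sqrt2\Lambda$.

\emph{Graphs and their Taylor polynomials.}
By the inverse function theorem, there are constants $c_1\le1$ and $c_2$ such
that $\pi G_i$ is injective on $B(0,c_1)$, and its inverse $H_i$ is defined on
$V_i=B(\pi G_i(0),c_2)$ with $\|H_i\|_{\beta+1}\le C$. On $V_i$, write
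\[
 G_i(H_i(x))=(x,N_i(x)),\qquad\omega_i=|\det\nabla H_i|.
\]
Then $\|N_i\|_{\beta+1}+\|\omega_i\|_\beta\le C$, and $\omega_i\ge1/C$ because
$\nabla G_i$ is bounded. For $c$ small, $V_i$ contains $B(0,\tau)$. On this ball
$|N_i|\le C\tau$, since $N_i$ is $C$-Lipschitz and its graph contains $G_i(0)$.

Let $F_i$ and $\rho_i$ be the Taylor polynomials at $0$ of
$x\mapsto N_i(\tau x)/\tau$ and $x\mapsto\omega_i(\tau x)$, of degrees
$\lfloor\beta\rfloor+1$ and $\lfloor\beta\rfloor$. For $x\in B$,
\begin{equation}\label{eq:taylor}
 |N_i(\tau x)/\tau-F_i(x)|+|\omega_i(\tau x)-\rho_i(x)|\le C\tau^\beta.
\end{equation}
For $c$ small this gives the stated bounds on $F_i$ and $\rho_i$, with a constant
$R$ that stays valid when $c$ is decreased.

\emph{No other sheet meets the cell.}
Let $f$ vanish outside $B\times B(0,2R)$. If $f(g_i(u)/h)\ne0$, then
$|g_i(u)-g_i(u_i)|\le(2R+3)h$, which is less than $c_1s/\Lambda$ for $c$ small.
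By \eqref{eq:regular}, $|u-u_i|<c_1s$. Hence $u=u_i+sH_i(\tau x)$ for exactly one
$x\in B$. This change of variables has Jacobian $h^d\omega_i(\tau x)$, so
\[
 \nu_i^z(f)=\int_Bf\bigl(x,N_i(\tau x)/\tau\bigr)\,\omega_i(\tau x)\,dx.
\]
The lemma follows from \eqref{eq:taylor}. \qed

\subsection{Proof of Lemma~\ref{lem:regular}}\label{app:regular}
Since $\beta\ge1$, we have
$\|(\nabla g)(s\,\cdot)\|_\beta\le C(\|g\|_1+s\|g\|_{\beta+1})$. With
\eqref{eq:norms}, this gives the first condition of \eqref{eq:regular} in both
parts. We turn to the second condition.

(i) For a closed set of reach at least $q$, the nearest point projection is
$q/(q-r)$-Lipschitz on the points within distance $r<q$ of the set
\cite[Theorem~4.8(8)]{Federer}. Suppose that
$\ell=|g^\star(u)-g^\star(v)|\le1/(2K)$. The segment between these two points
stays within $1/(4K)$ of $g^\star(\T^d)$, so it projects onto a path of length at
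most $4\ell/3$. The preimage of this path under the embedding $g^\star$ joins $u$
to $v$ and has length at most $4K\ell/3$. Hence, for all $u,v$,
\[
 |g^\star(u)-g^\star(v)|\ge\frac3{4K}\Bigl(|u-v|\wedge\frac23\Bigr).
\]
This proves that $g^\star$ is regular. It also shows that $g^\star$ separates the
pairs in \eqref{eq:grid} by at least $3a/(4L)$. By \eqref{eq:wav} and
Lemma~\ref{lem:network}, and since $a\ge c(\log n)^{-4}$,
\[
 |(S_Jg^\star)^\nn-g^\star|\le C\delta^{\beta+1}+n^{-1/2}<\frac a{8L}.
\]
So $S_Jg^\star$ passes the test.

(ii) Let $g\in\G$. Every point of $\T^d$ is within $a/(16L^2)$ of $Z$. If
$|u-v|\ge2a$, the grid points nearest to $u$ and $v$ are at least $a$ apart. By
\eqref{eq:grid} and Lemma~\ref{lem:network},
\begin{equation}\label{eq:far}
 |g(u)-g(v)|\ge\frac a{2L}-\frac a{8L}-2n^{-1/2}\ge\frac a{4L}.
\end{equation}
For closer pairs, fix $u$ and a unit vector $e$, and let
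$q(t)=(g(u+te)-g(u))/t$. Since $\|g\|_{3/2}\le C$, we have
$|q(t)-\nabla g(u)e|\le C\sqrt a$ for $0<t\le2a$, with $C$ independent of $\chi$.
As $2a\le1/2$, the points $u$ and $u+2ae$ are at distance $2a$ in $\T^d$, and
\eqref{eq:far} gives $|q(2a)|\ge1/(8L)$. Therefore
\[
 |q(t)|\ge\frac1{8L}-2C\sqrt a\ge\frac1{16L}\qquad(0<t\le2a),
\]
provided that $\chi_0\ge16CL$. Together with \eqref{eq:far}, this gives
$|g(u)-g(v)|\ge(|u-v|\wedge a)/(16L)$ for all $u,v$. \qed

\end{document}
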